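\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}

\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\par\vspace{.2cm}}
\newcommand{\CovSpec}{\operatorname{CovSpec}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof of the convergence of the covering spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sormani and Wei that the covering
spectrum of a compact length space is continuous under Gromov-Hausdorff
convergence. Each element of the spectrum is the radius of a covering
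space. We pull this one covering space back along a discontinuous map and
check, with the triangle inequality, that its radius hardly changes. The
argument shows that the covering spectrum, with $0$ adjoined, is Lipschitz
with the optimal constant $4$. We also recover its relationship with the
length spectrum and the marked length spectrum.
\end{abstract}

\section{Introduction}

The lengths of the closed geodesics of a compact Riemannian manifold form
one of its classical invariants, the length spectrum. This spectrum makes
sense for any compact length space, but it is unstable: lengths may be
created or destroyed in a Gromov-Hausdorff limit.

Sormani and Wei \cite{SW2} singled out a part of it which is stable. For
each $\delta>0$ a length space has a $\delta$-cover, in which loops lying in
balls of radius $\delta$ stay closed and everything else is unwound as far
as possible. The {\em covering spectrum} consists of the scales at which
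this cover changes [Defn~\ref{covspec}]. For instance, a circle of length
$2\pi$ has covering spectrum $\{\pi\}$, while that of a tree is empty.
Their main theorem says that the covering spectra of a Gromov-Hausdorff
convergent sequence converge to the covering spectrum of the limit, except
that some elements may shrink to $0$ \cite[Theorem 8.4, Corollary 8.5]{SW2}.

The original proof takes limits of covering spaces. It needs a
precompactness theorem for $\delta$-covers \cite[Proposition 7.3]{SW2} and a
description of their limits \cite[Theorem 3.6]{SW1}, and these rest in turn
on homomorphisms between the deck groups of nearby spaces
\cite[Theorem 3.4]{SW1}.

A second approach is discrete. Plaut and Wilkins \cite{PW1,PW2} replaced
paths by chains of points, and proved that the critical values of the
resulting fundamental groups form $2/3$ of the covering spectrum. Virk
\cite{Vi} obtained a parallel theory for Rips and \v{C}ech complexes.
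M\'emoli and Zhou \cite{MZ} showed that these families of groups are
interleaved for nearby spaces. For semilocally simply connected compact
length spaces, they went on to bound the distance between the sets of
critical values linearly in the Gromov-Hausdorff distance. To reach the
theorem of Sormani and Wei in this way one sets up the discrete groups,
identifies them with the deck groups of the $\delta$-covers, and compares
the two families by maps in both directions.

Here we move a single cover in a single direction. As de Smit, Gornet and
Sutton observed \cite{DGS}, a number lies in the covering spectrum exactly
when it is the radius of some cover [Lemma~\ref{radspec}]. Given a cover of
$Y$ and a nearby space $X$, we send each point of $X$ to a nearby point of
$Y$ and form the pullback as a set. Although the map need not be continuous,
the pullback is a cover of $X$ [Lemma~\ref{pullback}], and it has nearly the
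same radius [Thm~\ref{transfer}]. No limits of covers, discrete homotopies
or homomorphisms between the groups of $X$ and $Y$ are needed, and there is
no hypothesis on the local topology. We obtain
\begin{equation}\label{lip}
d_H\bigl(\CovSpec(X)\cup\{0\},\,\CovSpec(Y)\cup\{0\}\bigr)
\le 4\,d_{GH}(X,Y).
\end{equation}
We have not found this constant in the literature. An example of
Rodr\'{\i}guez Mart\'{\i}n \cite{RM} shows that it is optimal
[Ex~\ref{sharp}].

That covers can be passed between nearby spaces is not itself new; see
\cite[Theorem 3.4]{SW1}, \cite{Re} and \cite[Section 2.12]{Za}. Our
contribution is the direct construction, together with the bound on the
radius from both sides. The gluing of local sections in
Lemma~\ref{pullback} is the standard way to build a cover from a \v{C}ech
cocycle. The shadowing of a loop by a polygon is also standard, and the
estimate that we use at the midpoints of its edges appears in
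\cite[Section 2]{RM}.

The sections are arranged as follows.

In Section~\ref{background} we recall the definitions and the textbook facts
about covers that we use. Every other ingredient of the convergence theorem
is proved here, apart from standard facts about compactness and length.

In Section~\ref{radius} we describe the covering spectrum by radii of
covers. Section~\ref{ghsect} contains the pullback construction and the
proof of (\ref{lip}).

In Section~\ref{convsect} we check that the spectrum can accumulate only at
$0$ [Prop~\ref{discrete}] and deduce the convergence theorem in full
[Thm~\ref{conv}].

In Section~\ref{lengthsect}, which is not needed for that theorem, the same
lemmas give the results of \cite{SW2} on the length spectrum
[Thm~\ref{length}] and the marked length spectrum [Thm~\ref{marked}].

\section{Background}\label{background}

Throughout, a {\em length space} is a metric space in which any two points
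are joined by a minimizing curve, one whose length is their distance. Balls
$B(x,r)$ are open. Covers are not assumed connected unless we say so.

We use the following facts from \cite[Chapter 2]{Sp}. Fix a base point in a
length space $X$. Paths lift uniquely to any cover, and path lifting defines
an action of $\pi_1(X)$ on the fiber over the base point. A connected cover
is determined by the stabilizer of a point in this fiber, which we call its
{\em group}.

\begin{defn}\label{covspec}{\em
For $\delta>0$, let $\pi_1(X,\delta)$ be the normal subgroup of $\pi_1(X)$
generated by the loops $\alpha\beta\alpha^{-1}$, where $\beta$ is a loop in
some ball of radius $\delta$ and $\alpha$ joins the base point to
$\beta(0)$. There is a connected cover with this group
\cite[Section 2.5]{Sp}, the {\em $\delta$-cover} $\tilde X^\delta$. The
{\em covering spectrum} $\CovSpec(X)$ is the set of $\delta>0$ such that
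$\tilde X^\delta\ne\tilde X^{\delta'}$, that is
$\pi_1(X,\delta)\ne\pi_1(X,\delta')$, for every $\delta'>\delta$.}
\end{defn}

The groups $\pi_1(X,\delta)$ increase with $\delta$ and equal $\pi_1(X)$
once $\delta>\diam X$. So no element of the spectrum exceeds $\diam X$.
Since $\pi_1(X,\delta)$ is normal, it is exactly the set of elements acting
trivially on the fiber of $\tilde X^\delta$.

We give each connected cover its lifted metric: the distance between two
points is the infimum of the lengths of the projections of paths joining
them. This metric induces the topology of the cover, and the projection does
not increase distances \cite[Section 3.4]{BBI}.

\begin{defn}{\em
The {\em Hausdorff distance} $d_H$ between two subsets of a metric space is
the infimum of the $\epsilon$ such that every point of either set is within
$\epsilon$ of a point of the other. The {\em Gromov-Hausdorff distance}
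$d_{GH}(X,Y)$ is the infimum of $d_H$ over all isometric copies of $X$ and
$Y$ in a common metric space.}
\end{defn}

\section{The covering spectrum and the covering radius}\label{radius}

In this section we attach a radius to every cover. The notion and the two
lemmas below come from \cite{DGS}, where the second is stated for Riemannian
manifolds; compare also \cite[Lemma 4.9]{SW2}. We include the proofs.

\begin{defn}{\em
A cover $\bar X$ of a length space $X$ {\em opens} a loop if some lift of
the loop is not closed. Its {\em radius} $\rad(\bar X)\in[0,\infty]$ is the
supremum of the $r$ such that $\bar X$ opens no loop lying in a ball of
radius $r$.}
\end{defn}

A loop in an open ball lies in a smaller concentric ball, so a positive
supremum is attained. Hence, for every $r>0$,
\begin{equation}\label{acts}
\rad(\bar X)\ge r\quad\Longleftrightarrow\quad
\pi_1(X,r)\mbox{ acts trivially on the fiber of }\bar X.
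\end{equation}

\begin{lem}\label{radspec}
If a cover of $X$ has radius $\delta\in(0,\infty)$, then
$\delta\in\CovSpec(X)$. Conversely, if $\delta\in\CovSpec(X)$, then
$\rad(\tilde X^\delta)=\delta$.
\end{lem}

\Pf
If $\rad(\bar X)=\delta$ and $\delta'>\delta$, then by (\ref{acts})
$\pi_1(X,\delta)$ acts trivially on the fiber and $\pi_1(X,\delta')$ does
not, so the two groups differ. Conversely, the elements acting trivially on
the fiber of $\tilde X^\delta$ are those of $\pi_1(X,\delta)$. If
$\delta\in\CovSpec(X)$, every $\pi_1(X,\delta')$ with $\delta'>\delta$ is
strictly larger, and (\ref{acts}) gives $\rad(\tilde X^\delta)=\delta$.
\qed

\begin{lem}\label{systole}
For a connected cover $\bar X$, the number $2\rad(\bar X)$ is the infimum of
the lengths of the loops it opens. It is also the infimum of the distances
between distinct points in a common fiber.
\end{lem}

\Pf
The two infima agree by the definition of the lifted metric; call them $s$.
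A loop of length less than $2r$ lies in the ball of radius $r$ about its
starting point, so $s\ge2\rad(\bar X)$.

Now let $0<2r\le s$ and $x\in X$. Lifting minimizing curves shows that the
preimage of $B(x,r)$ is the union of the balls $B(\bar x,r)$ with $\bar x$
over $x$. These are open and disjoint, so a lift of a loop in $B(x,r)$ stays
in one of them. Its endpoints lie in one fiber and are less than $s$ apart,
so they coincide. Thus $\rad(\bar X)\ge r$, and $2\rad(\bar X)\ge s$.
\qed

\section{Gromov-Hausdorff distance and pulled back covers}\label{ghsect}

In this section we prove the main estimate. Compactness plays no role in it.

\begin{theo}\label{transfer}
Let $X$ and $Y$ be length spaces with $d_{GH}(X,Y)<\epsilon$. If
$\delta\in\CovSpec(Y)$ and $\delta\ge4\epsilon$, then there is
$\delta'\in\CovSpec(X)$ with $|\delta'-\delta|\le3\epsilon$.
\end{theo}

The number $\delta'$ will be the radius of the cover constructed in the
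following lemma.

\begin{lem}\label{pullback}
Let $X$ and $Y$ be length spaces, and let $\pi:\bar Y\to Y$ be a connected
cover of finite radius $\delta>3\epsilon>0$. Let $f:X\to Y$ be a function,
not necessarily continuous, with
\begin{equation}\label{coarse}
d(f(x),f(x'))<d(x,x')+2\epsilon\qquad\mbox{for all }x,x'\in X.
\end{equation}
Put $r=\delta-3\epsilon$. Then the set
\[
\bar X=\{(x,\bar y)\in X\times\bar Y:\ f(x)=\pi(\bar y)\}
\]
has a topology which makes it a cover of $X$ with $\rad(\bar X)\ge r$.
Through each point $e=(x,\bar y)$ there is a continuous section
$s_e:B(x,r)\to\bar X$, and its values $s_e(x')=(x',\bar y')$ satisfy
\begin{equation}\label{link}
d(\bar y,\bar y')<d(x,x')+2\epsilon.
\end{equation}
\end{lem}

\Pf
Call two points $(x,\bar y)$ and $(x',\bar y')$ of $\bar X$ {\em linked} if
(\ref{link}) holds. This relation is reflexive and symmetric. A given point
$(x,\bar y)$ is linked to at least one point over each $x'\in X$: lift a
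minimizing curve from $f(x)$ to $f(x')$, starting at $\bar y$, and use
(\ref{coarse}). Moreover:
\begin{quote}
$(*)$ If a chain of three links starts and ends in the same fiber, and lies
over a triangle of perimeter at most $2r$, then its two ends coincide.
\end{quote}
Indeed, the $\bar Y$ coordinates of the two ends lie in one fiber of $\pi$
and are less than $2r+6\epsilon=2\delta$ apart, so they are equal by
Lemma~\ref{systole}.

Let $e$ lie over $x$, and let $d(x,x')<r$. Applying $(*)$ to the degenerate
triangle $x',x,x$ shows that $e$ is linked to exactly one point over $x'$.
Call it $s_e(x')$; in particular $s_e(x)=e$. By symmetry each point over
$x'$ is linked to exactly one point over $x$. So the sets $s_e(B(x,r))$,
with $e$ over $x$, partition the preimage of $B(x,r)$.

If $e'=s_e(x')$, then $s_e=s_{e'}$ near $x'$. For if
$d(x',x'')<r-d(x,x')$, the chain $s_e(x''),\,e,\,e',\,s_{e'}(x'')$ lies over
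a triangle of perimeter at most $2d(x,x')+2d(x',x'')<2r$, and $(*)$ applies.
Consequently any two of our sections agree on an open set. Their images of
open sets therefore form a base for a topology, in which each $s_e$ is a
homeomorphism onto an open set. Every ball of radius $r$ is now evenly
covered, so $\bar X$ is a cover with $\rad(\bar X)\ge r$.
\qed

\noindent{\bf Proof of Theorem~\ref{transfer}:}
Place $X$ and $Y$ in one metric space, and choose $\eta\in(0,\epsilon)$, so
that every point of either is at distance less than $\epsilon-\eta$ from a
point of the other.

By Lemma~\ref{radspec}, the cover $\pi:\bar Y=\tilde Y^\delta\to Y$ has
radius $\delta$. So some loop in some ball $B(q,\delta+\eta)$ has a lift
which is not closed. Choose points $\bar y_0,\dots,\bar y_n$ along this
lift, from its start to its end, with $d(\bar y_j,\bar y_{j+1})<2\eta$, and
put $y_j=\pi(\bar y_j)$. Then $y_n=y_0$ but $\bar y_n\ne\bar y_0$.

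Choose $p$ and $x_0,\dots,x_{n-1}$ in $X$ with
\[
d(p,q)<\epsilon-\eta,\qquad d(x_j,y_j)<\epsilon-\eta,
\]
and put $x_n=x_0$. Since $\diam Y\ge\delta>2\epsilon$, the length space $X$
is not a single point. So it has no isolated points, and we may take
$x_0,\dots,x_{n-1}$ distinct. Define $f(x_j)=y_j$, and for any other
$x\in X$ let $f(x)$ be a point of $Y$ with $d(x,f(x))<\epsilon$. Then
(\ref{coarse}) holds, and Lemma~\ref{pullback} gives a cover $\bar X$ with
\[
\rad(\bar X)\ge r=\delta-3\epsilon\ge\epsilon.
\]
It contains the points $e_j=(x_j,\bar y_j)$, and $e_n\ne e_0$.

Let $c$ be the loop obtained by joining each $x_j$ to $x_{j+1}$ by a
minimizing curve. This edge has length less than
$2(\epsilon-\eta)+2\eta=2\epsilon$, so its two halves lie in
$B(x_j,\epsilon)$ and $B(x_{j+1},\epsilon)$. Lift the first half by
$s_{e_j}$ and the second by $s_{e_{j+1}}$. At the midpoint, the $\bar Y$
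coordinates of the two lifts lie in one fiber of $\pi$, and by (\ref{link})
their distance is less than
\[
3\epsilon+2\eta+3\epsilon<8\epsilon\le2\delta.
\]
By Lemma~\ref{systole} they coincide. So $c$ has a lift running from $e_0$
to $e_n$, and $\bar X$ opens $c$.

Finally, $d(p,x_j)<2(\epsilon-\eta)+\delta+\eta<\delta+2\epsilon$ for every
$j$, so $c$ lies in $B(p,\delta+3\epsilon)$. Hence
\[
0<\delta-3\epsilon\le\rad(\bar X)\le\delta+3\epsilon,
\]
and $\delta'=\rad(\bar X)$ lies in $\CovSpec(X)$ by Lemma~\ref{radspec}.
\qed

\begin{coro}\label{lipcor}
Inequality (\ref{lip}) holds for all length spaces $X$ and $Y$.
\end{coro}

\Pf
Let $\epsilon>d_{GH}(X,Y)$. An element of either spectrum is within
$4\epsilon$ of $0$ or, by Theorem~\ref{transfer}, within $3\epsilon$ of the
other spectrum.
\qed

The next example shows that the number $4$ cannot be lowered in
Theorem~\ref{transfer} or in (\ref{lip}).

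\begin{ex}\label{sharp}{\em
Let $S^1$ be the circle of length $2\pi$. Rodr\'{\i}guez Mart\'{\i}n
\cite[Section 3]{RM} constructed a finite metric tree $E$ with
$d_{GH}(E,S^1)=\pi/4$. Since $\CovSpec(E)$ is empty and
$\CovSpec(S^1)=\{\pi\}$, equality holds in (\ref{lip}).}
\end{ex}

\section{Convergence of the covering spectrum}\label{convsect}

We now turn to the theorem of Sormani and Wei. Recall that a
{\em universal cover} of $X$ is a connected cover which admits a map over
$X$ to every connected cover. It need not be simply connected.

\begin{theo}\label{conv}
Let compact length spaces $X_i$ converge to a compact length space $Y$ in
the Gromov-Hausdorff sense.
\begin{enumerate}
\item[(a)] Every $\delta\in\CovSpec(Y)$ is the limit of numbers
$\delta_i\in\CovSpec(X_i)$, defined for all large $i$.
\item[(b)] If $\delta_i\in\CovSpec(X_i)$ and $\delta_i\to\delta>0$, then
$\delta\in\CovSpec(Y)$.
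\item[(c)] If $Y$ has a universal cover, then
$\#\CovSpec(X_i)\ge\#\CovSpec(Y)$ for all large $i$.
\item[(d)] $\CovSpec(X_i)\cup\{0\}$ converges to $\CovSpec(Y)\cup\{0\}$ in
the Hausdorff distance.
\end{enumerate}
\end{theo}

For (b) and (c) we need the following finiteness statement, which is known
\cite[Proposition 3.2, Theorem 3.4]{SW2}. As in \cite{SW2}, we derive it
from the Arzel\`a-Ascoli theorem.

\begin{prop}\label{discrete}
If $X$ is a compact length space and $a>0$, then
$\CovSpec(X)\cap[a,\infty)$ is finite. If $X$ has a universal cover, then
this cover is $\tilde X^\delta$ for all small $\delta$, and $\CovSpec(X)$ is
finite.
\end{prop}

Any loop in $X$, once joined to the base point, determines a conjugacy class
in $\pi_1(X)/\pi_1(X,a)$. We call this its {\em $a$-class}.

\begin{lem}\label{classes}
Let $X$ be a compact length space and $a,L>0$. The loops of length at most
$L$ fall into finitely many $a$-classes, and each of these classes contains
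a shortest loop.
\end{lem}

\Pf
Parametrized at constant speed, these loops lie in the set $\Omega$ of
$L$-Lipschitz loops $[0,1]\to X$, which is compact in the uniform distance.
Suppose that $c,c'\in\Omega$ are at distance at most $a/2$. Subdivide
$[0,1]$ at times $t_j$ so that all the resulting arcs of $c$ and $c'$ are
shorter than $a/2$. Join $c(t_j)$ to $c'(t_j)$ by a minimizing curve, using
the same curve at times $0$ and $1$. The $j$th cell of this ladder is a loop
in $B(c(t_j),a)$, so moving $c$ across the cells one at a time shows that
$c$ and $c'$ have the same $a$-class.

The $a$-class is thus locally constant on $\Omega$. It takes finitely many
values, each on a compact set, and length, being lower semicontinuous,
attains a minimum on each such set.
\qed

\noindent{\bf Proof of Proposition~\ref{discrete}:}
Take $L>2\diam X$, and let $\delta\ge a$ lie in the spectrum. By
Lemmas~\ref{radspec} and~\ref{systole}, the infimum of the lengths of the
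loops opened by $\tilde X^\delta$ is $2\delta<L$. Whether a loop is opened
depends only on its $a$-class, because
$\pi_1(X,a)\subset\pi_1(X,\delta)$. So $2\delta$ is the length of a shortest
loop in one of the finitely many classes of Lemma~\ref{classes}.

Now let $\tilde X$ be a universal cover, with group $H$. Its radius is
positive by the Lebesgue number lemma. For $0<\delta<\rad(\tilde X)$ we have
$\pi_1(X,\delta)\subset H$ by (\ref{acts}), and $H\subset\pi_1(X,\delta)$
because $\tilde X$ maps to $\tilde X^\delta$. So $\tilde X^\delta=\tilde X$
for these $\delta$. The spectrum is therefore bounded away from $0$, and
hence finite.
\qed

\noindent{\bf Proof of Theorem~\ref{conv}:}
Part (d) follows from Corollary~\ref{lipcor}, and (a) follows from (d). In
(b), part (d) shows that $\delta$ lies in the closure of $\CovSpec(Y)$, and
by Proposition~\ref{discrete} this set has only finitely many elements above
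$\delta/2$. In (c) the set $\CovSpec(Y)$ is finite. The sequences given by
(a) for its elements have distinct limits, so their $i$th terms are distinct
for all large $i$.
\qed

\section{The covering spectrum and the length spectra}\label{lengthsect}

In this section we recover Theorems 4.7 and 5.7 of \cite{SW2}. The form
given to the first is known from \cite{PW1,PW2,Vi}, and formula (\ref{fil})
in the second is the description used in \cite{DGS}.

\begin{theo}\label{length}
If $X$ is a compact length space and $\delta\in\CovSpec(X)$, then $X$
contains an isometrically embedded circle of length $2\delta$. In
particular, $2\delta$ is the length of a closed geodesic.
\end{theo}

\Pf
The proof of Proposition~\ref{discrete} gives a loop $c$ of length $2\delta$
which is shortest among the loops opened by $\tilde X^\delta$. Suppose that
two points of $c$ were joined by a path shorter than both arcs of $c$
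between them. This path would divide $c$ into two shorter loops. Neither is
opened, so $c$ would not be opened either.
\qed

Suppose now that $X$ has a universal cover $\tilde X$, with group $H$. By
Proposition~\ref{discrete} this cover is regular, with deck group
$\Gamma=\pi_1(X)/H$. The {\em minimum marked length map} is
\[
m(g)=\inf_{\tilde x\in\tilde X}d(\tilde x,g\tilde x),\qquad g\in\Gamma.
\]
Equivalently, $m(g)$ is the infimum of the lengths of the loops representing
the conjugacy class of $g$. By Lemma~\ref{classes}, with $a$ small, $m$
takes only finitely many values in any bounded interval.

\begin{theo}\label{marked}
Let $X$ be a compact length space with a universal cover. For all $\delta>0$,
\begin{equation}\label{fil}
\pi_1(X,\delta)/H=\langle\, g\in\Gamma:\ m(g)<2\delta\,\rangle,
\end{equation}
so the pair $(\Gamma,m)$ determines $\CovSpec(X)$.

Write $\CovSpec(X)=\{\delta_1<\dots<\delta_k\}$. Let $G_0$ be trivial, and
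let $G_i$ be generated by $G_{i-1}$ and the elements with $m(g)=2\delta_i$.
Then $G_0\subsetneq G_1\subsetneq\dots\subsetneq G_k=\Gamma$, so each
$2\delta_i$ is a value of $m$. An element lies in $G_i\setminus G_{i-1}$
exactly when $\delta_i$ is the largest $\delta$ for which it acts
nontrivially on $\tilde X^\delta$.
\end{theo}

\Pf
Put $N_\delta=\pi_1(X,\delta)/H$, and let $N$ be any normal subgroup of
$\Gamma$. The cover $\tilde X/N$ opens exactly the loops whose class is not
in $N$, so $2\rad(\tilde X/N)=\inf_{g\notin N}m(g)$ by Lemma~\ref{systole}.
By (\ref{acts}), then, $N$ contains $N_\delta$ if and only if it contains
every $g$ with $m(g)<2\delta$. Both sides of (\ref{fil}) are normal
subgroups, so they are equal.

Since $m$ has finitely many values in each bounded interval, (\ref{fil})
shows that $N_\delta$ is a left continuous step function of $\delta$. Its
jumps are at $\delta_1,\dots,\delta_k$ by Definition~\ref{covspec}, and at
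$\delta_i$ it gains the generators with $m(g)=2\delta_i$. It is trivial for
small $\delta$ and equals $\Gamma$ for large $\delta$. So it equals
$G_0,G_1,\dots,G_k$ on the intervals
$(0,\delta_1],(\delta_1,\delta_2],\dots,(\delta_k,\infty)$ respectively.
Finally, $g$ acts nontrivially on $\tilde X^\delta$ exactly when
$g\notin N_\delta$.
\qed

\end{document}
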